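\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Overcrowding for hyperbolic Gaussian zeros]{Overcrowding for zeros of hyperbolic Gaussian analytic functions: exact asymptotics and all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

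\begin{document}

\begin{abstract}
Let $n_L(r)$ count the zeros of the hyperbolic Gaussian analytic function of intensity $L>0$ in the disk of radius $r$. For $V\ge C_L/(1-r)$ we give an explicit formula for $\P[n_L(r)\ge V]$, with an error $O((1-r)^{-2}V^{-1})$ in the exponent. It shows that $-\log\P[n_L(r)\ge V]\sim(1-r)V^2$ when $r\uparrow1$ and $(1-r)V\to\infty$, and for fixed $r$ it gives the asymptotics of the probability itself. We also find the order of $-\log\P[n_L(r)\ge \E n_L(r)+t]$ for every $t$ from one standard deviation upwards. This order changes form at $L=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

For $L>0$, the hyperbolic Gaussian analytic function (GAF) is the series
\[
f_L(z)=\sum_{n\ge0}\xi_n\sqrt{a_n}\,z^n,\qquad a_n=\frac{L(L+1)\cdots(L+n-1)}{n!},\qquad z\in\D,
\]
with independent standard complex Gaussians $\xi_n$. The law of its zero set is preserved by the automorphisms of $\D$ \cite{HKPV}. The number $n_L(r)$ of zeros in $\{|z|\le r\}$ has mean $\mu=Lr^2/(1-r^2)$. By Buckley \cite{Bu}, as $r\uparrow1$ its variance $v_L(r)$ has order
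\[
\frac1{1-r}\ \ (L>\tfrac12),\qquad \frac1{1-r}\log\frac1{1-r}\ \ (L=\tfrac12),\qquad \frac1{(1-r)^{2-2L}}\ \ (L<\tfrac12).
\]
Mor Waknin \cite[Theorem 1.2]{MW} proved that, for $r\in[\frac12,1)$,
\begin{equation}\label{MW}
-\log\P[n_L(r)\ge V]\simeq_L(1-r)V^2\qquad\text{if}\quad V\ge\frac{C_L}{1-r}\log\frac1{1-r}.
\end{equation}
We improve both the precision and the range of \eqref{MW}. Our first result removes the logarithm from the hypothesis and replaces the order of magnitude by an asymptotic formula.

\begin{theorem}\label{A}
Fix $L>0$. There is $C_L$ such that for all $r\in(0,1)$ and all integers $V\ge C_L/(1-r)$,
\[
\P[n_L(r)\ge V]=\frac{r^{V(V+1)}}{\prod_{j\ge1}(1-r^{2j})}\ \prod_{n=1}^V\Big(1+\frac{L-1}{n}\Big)^{n}\ \exp\Big(O_L\Big(\frac1{(1-r)^2V}\Big)\Big).
\]
\end{theorem}

The last factor tends to $1$ when $(1-r)^2V\to\infty$, in particular when $r$ is fixed and $V\to\infty$. If $r\uparrow1$ and only $(1-r)V\to\infty$, the theorem gives
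\[
-\log\P[n_L(r)\ge V]=V(V+1)\log\frac1r-(L-1)V+\frac{(L-1)^2}2\log V-\frac{\pi^2+o(1)}{12(1-r)}\sim(1-r)V^2 .
\]

Our second result covers every level above the mean. Put
\[
\psi_L(\tau)=\begin{cases}\tau^2& \tau\ge1\ \text{ or }\ L>\frac12,\\ \tau^2/\log(e/\tau)&\tau<1,\ L=\frac12,\\ \tau^{1/L}&\tau<1,\ L<\frac12,\end{cases}
\qquad\qquad I(r,t)=\frac{\psi_L((1-r)t)}{1-r}.
\]

\begin{theorem}\label{B}
Fix $L>0$. There are $c_L,C_L>0$ such that for all $r\in[\frac12,1)$ and all $t>0$,
\[
c_L\,I(r,t)\le-\log\P[n_L(r)\ge\mu+t]\le C_L\,(1+I(r,t)).
\]
\end{theorem}

Since $I(r,\sqrt{v_L(r)})\simeq_L1$, the two bounds match for all $t\ge\sqrt{v_L(r)}$. In particular, the estimate in \eqref{MW} holds for $V\ge(1+\varepsilon)\mu$, with constants depending also on $\varepsilon>0$. Taking $t=v_L(r)^\alpha$ gives the following.

\begin{corollary}\label{C}
Let $L>0$, $\alpha>\frac12$ and $v=v_L(r)$. As $r\uparrow1$,
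\[
-\log\P[n_L(r)\ge\mu+v^\alpha]\simeq_{L,\alpha}
\begin{cases}
v^{2\alpha-1}&L>\frac12,\ \text{ or }\ L=\frac12 \text{ and } \alpha<1,\\
v^{(2\alpha-1)/(2L)}&L<\frac12\text{ and } \alpha\le\frac1{2-2L},\\
(1-r)v^{2\alpha}&\text{otherwise.}
\end{cases}
\]
\end{corollary}

We do not identify the leading constant when $(1-r)t$ stays bounded, and we do not treat a deficit of zeros.

\subsection{Related works}

\subsubsection{Comparison with the Gaussian entire function}
In the plane, the deviations of the zero count obey the Jancovici--Lebowitz--Manificat law, proved in \cite{ST,K,NSV}. Corollary \ref{C} is its hyperbolic counterpart for an excess of zeros. We use Jensen's formula as in \cite{ST,K,MW}. The idea of obtaining a lower bound by changing the variances of the coefficients comes from \cite{NSV}.

\subsubsection{The determinantal case}
For $L=1$, Peres and Vir\'ag \cite{PV} showed that the zeros are determinantal and computed the law and the binomial moments of $n_1(r)$. Its deviations were studied in \cite{K,FL,MW}, and windows in the half-plane were treated recently in \cite{AFH}. Our contribution concerns $L\ne1$. The proof of Theorem \ref{A} compares the correlation functions with those of the case $L=1$, using the identities of Cauchy and Borchardt as in \cite{PV}. The random partition that appears there follows a Schur measure \cite{O}. The lower bound for the norm in Lemma \ref{perL} is in the spirit of the Carleson-type formulas for Dirichlet spaces \cite{Al}.

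\subsubsection{Overcrowding estimates}
For fixed $r$, Krishnapur \cite{K} proved the lower bound $r^{V(V+1)}e^{-O(V\log V)}$ and an upper bound $Ce^{-cV^2}$, and he conjectured that the lower bound is tight. The estimate \eqref{MW}, which is the strongest earlier result for $L\neq1$ that we know of, confirms the order. Theorem \ref{A} confirms the constant as well.

\subsubsection{Fluctuations and the hole probability}
Buckley and Nishry \cite{BN} showed that the normalized count has a Gaussian limit for $L\ge\frac12$ and a skewed limit for $L<\frac12$. Theorem \ref{B} shows a transition at the same value of $L$ throughout the moderate deviation range. The hole probability was estimated in \cite{BNPS}, from which we borrow the idea of splitting off a weakly dependent part of the series. Jensen's formula is combined with decoupling in \cite{BDFZ} to prove concentration for real zeros.

\subsection{Notation}
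\begin{itemize}
\item[--] $L$ is fixed. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\simeq$, depend only on $L$. Unnumbered constants may change from line to line.
\item[--] $\delta=1-r$. We often use $r\le e^{-\delta}$ and $a_n/a_{n-1}=1+(L-1)/n$.
\item[--] $\av h$ is the mean of $h$ over the unit circle $\T$, and $\hat h(n)$ is its $n$-th Fourier coefficient.
\item[--] $A\preceq A'$ means that $A'-A$ is positive semidefinite. Recall that $0\preceq A\preceq A'$ implies $\per A\le\per A'$.
\end{itemize}

\section{Proof of Theorem \ref{A}}

Let $k$ be an integer and $x=\delta k$. Throughout this section $x$ exceeds a large constant. Note that $k/x^2=1/(\delta^2k)$. Set
\[
\beta_k=\E\binom{n_L(r)}k,\qquad Z(q)=\prod_{j=1}^k\frac1{1-q^j},\qquad
\Lambda_k=\frac{a_k^k}{\prod_{n<k}a_n}=\prod_{n=1}^k\Big(1+\frac{L-1}n\Big)^n,
\]
and $G_k=\Lambda_kr^{k(k+1)}Z(r^2)$.

\begin{claim}\label{binom}
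$|\log(\beta_k/G_k)|\le C_1k/x^2$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{A}, assuming Claim \ref{binom}]
Take $k=V$ and $\eta=C_1k/x^2$. Replacing $Z(r^2)$ by the infinite product changes its logarithm by $O(e^{-2x}/\delta)=O(\eta)$. The upper bound follows from $\P[n_L(r)\ge k]\le\beta_k$.

For the lower bound, note that $G_{l+1}/G_l\le2e^Lr^{2l}\le e^{-x}$ for $l\ge k$. Hence $\P[n_L(r)=k+i]\le\beta_{k+i}\le G_ke^{\eta-xi}$, and for every integer $J\ge0$,
\[
G_ke^{-\eta}\le\beta_k\le\binom{k+J}J\P[n_L(r)\ge k]+G_ke^{\eta}R_J,\qquad R_J=\sum_{i>J}\binom{k+i}ie^{-xi}.
\]
If $\eta\le x/4$, then $k\le Cx^3$ and $R_0=(1-e^{-x})^{-k-1}-1\le Cke^{-x}$. Therefore
\[
\P[n_L(r)\ge k]\ge G_ke^{-\eta}(1-Cke^{-x/2})\ge G_ke^{-C\eta}.
\]
If $\eta>x/4$, take $J=\lceil12\eta/x\rceil\simeq k/x^3$. Then $R_J\le e^{-xJ/2}(1-e^{-x/2})^{-k-1}\le e^{-5\eta}$ and $\log\binom{k+J}J\le CJ\log x\le C\eta$. The same lower bound follows.
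\end{proof}

\subsection{The correlation function}
For distinct $z_1,\dots,z_k\in r\D$ put
\[
K=\big((1-z_i\bar z_j)^{-L}\big)_{i,j},\qquad S_t=\big((1-tz_i\bar z_j)^{-1}\big)_{i,j},\qquad S=S_1 .
\]
Let $A$ be the covariance matrix of $(f_L'(z_j))_j$ conditioned on $f_L(z_1)=\dots=f_L(z_k)=0$. Write $\int_*$ for $(\pi^kk!)^{-1}$ times the Lebesgue integral over $(r\D)^k$. The formula for the joint intensities of the zeros \cite[Section 3.4]{HKPV} gives
\[
\beta_k=\int_*\frac{\per A}{\det K}.
\]
The Cameron--Martin norm of $f_L$ is $\|f\|_L^2=\sum|\hat f(n)|^2/a_n$. Hence, for $c\in\mathbb C^k$,
\begin{equation}\label{var}
c^*Ac=\sup\Big\{\Big|\sum\bar c_jf'(z_j)\Big|^2:\ \|f\|_L\le1,\ f(z_1)=\dots=f(z_k)=0\Big\}.
\end{equation}
Let
\[
B(z)=\prod_j\frac{z-z_j}{1-\bar z_jz}=\sum_{m\geq 0} b_mz^m,\qquad \omega_m=\sum_jz_j^m,\qquad U=\sum_{m\ge1}e^{\delta m/2}|\omega_m|^2 .
\]
On $\T$ we have $zB'/B=|B'|=k+2\Re\sum_{m\ge1}\bar\omega_mz^m$. By Parseval's identity,
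\begin{equation}\label{mom}
\sum|b_m|^2=1,\qquad\sum m|b_m|^2=k,\qquad\sum(m-k)^2|b_m|^2=\av{(|B'|-k)^2}\le2U.
\end{equation}
Cauchy's determinant formula gives, for $1\le t<r^{-2}$,
\begin{equation}\label{cauchy}
\prod_j|B'(z_j)|=\det S,\qquad\det S_t=t^{\binom k2}e^{\cE(t)}\det S,\qquad\cE(t)=\sum_{m\ge1}\frac{t^m-1}m|\omega_m|^2 .
\end{equation}
In particular $\per A=(\det S)^2\per S$ when $L=1$.

We identify a set $X=\{n_1>\dots>n_k\ge0\}$ with the partition $\lambda_l=n_l-(k-l)$, so that $Z(q)=\sum_\lambda q^{|\lambda|}$. Put $\Delta_X=|\det(z_i^{n_l})|^2$. By the Cauchy--Binet formula and the orthogonality of monomials, for $c_n\geq0$ and integers $j\ge0$,
\begin{equation}\label{CB}
\det\Big(\sum_nc_n(z_i\bar z_l)^n\Big)_{i,l}=\sum_X\Delta_X\prod_{n\in X}c_n,\qquad
\int_*|b_0|^{2j}\Delta_X=\prod_{n\in X}\frac{r^{2(n+j+1)}}{n+j+1}.
\end{equation}
Given the points, choose $X$ at random with probability $\Delta_X/\det S$. The probability that $n\in X$ is the $n$-th diagonal entry of the orthogonal projection onto the span of the functions $(1-\bar z_jz)^{-1}$ in $H^2$. This span is $H^2\ominus BH^2$, so
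\begin{equation}\label{inX}
\P[n\in X\mid z_1,\dots,z_k]=\sum_{m>n}|b_m|^2 .
\end{equation}
Finally, $\sum_jjr^j/(1-r^j)=\sum_lr^l(1-r^l)^{-2}\le C\delta^{-2}$. Differentiating $\log Z$, we obtain
\begin{equation}\label{Z}
Z(tr^2)\le Z(r^2)\exp(C\delta^{-2}\log t),\qquad1\le t\le e^\delta .
\end{equation}

\subsection{Lower bound}
Let $\kappa=\max(L,1)$. Bernoulli's inequality gives
\begin{equation}\label{ratio}
a_n/a_{m}\le\big((n+1)/(m+1)\big)^\kappa,\qquad n\ge m.
\end{equation}
Let $\E_0$ refer to the law $r^{2|\lambda|}/Z(r^2)$ on partitions with at most $k$ parts, and put
\[
\Omega=\prod_{l=1}^k\frac{n_l+1}{k-l+1}=\prod_{l=1}^k\Big(1+\frac{\lambda_l}{k-l+1}\Big)\ge1 .
\]

\begin{lemma}\label{Om}
$\E_0\Omega^\kappa\le e^{Ck/x^2}$.
\end{lemma}

\begin{proof}
Let $d_h=\lambda_h-\lambda_{h+1}$ for $1\le h\le k$, with $\lambda_{k+1}=0$. Then $|\lambda|=\sum hd_h$. Let $\ell=\sum_{h>k/2}d_h$. Separating the factors with $l\le k/2$ from the rest gives $\Omega\le e^{2|\lambda|/k}\binom{k+\ell}\ell$. For given $\ell$ there are at most $\binom{k+\ell}\ell$ choices of $(d_h)_{h>k/2}$. With $q=r^2e^{2\kappa/k}\le r$ we get
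\[
Z(r^2)\,\E_0\Omega^\kappa\le Z(q)\sum_{\ell\ge0}\binom{k+\ell}\ell^{\kappa+1}e^{-x\ell/2}\le Z(q)\big(1-e^{-x/(2\kappa+2)}\big)^{-(k+1)(\kappa+1)}.
\]
In the last step we used $\sum u_\ell^{\kappa+1}\le(\sum u_\ell)^{\kappa+1}$. Now apply \eqref{Z}.
\end{proof}

Put $j=\lfloor k/x^3\rfloor$ and test \eqref{var} on the function $z^jB$. This bounds $A$ from below by a matrix of rank one, and hence
\[
\per A\ge k!\,|b_0|^{2j}(\det S)^2\,\|z^jB\|_L^{-2k}.
\]
Let $\Q$ be the probability measure on $(r\D)^k$ with density proportional to $|b_0|^{2j}\det S$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\beta_k\ge k!\,\frac{\big(\int_*|b_0|^{2j}\det S\big)^2}{\int_*|b_0|^{2j}\det K}\,\big(\E_\Q\|z^jB\|_L^2\big)^{-k}.
\]
Write $Y=r^{k(k+1)+2jk}Z(r^2)\,j!/(k+j)!$. By \eqref{CB} and \eqref{ratio},
\[
\int_*|b_0|^{2j}\det S\ge Y\,\E_0\Omega^{-1}\ge \frac Y{\E_0\Omega^\kappa},\qquad
\int_*|b_0|^{2j}\det K\le Y\,\E_0\Omega^\kappa\prod_{n<k}a_n .
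\]
Therefore
\[
\beta_k\ge G_k\,r^{2jk}\binom{k+j}j^{-1}(\E_0\Omega^\kappa)^{-3}\big(a_k\E_\Q\|z^jB\|_L^2\big)^{-k}.
\]
We have $\log\binom{k+j}j\le Ckx^{-3}\log x$. Also $r^{2jk}\ge e^{-4k/x^2}$, because $j=0$ when $r<\frac12$. The lower bound in Claim \ref{binom} thus follows from Lemma \ref{Om} and the next lemma.

\begin{lemma}
$a_k\E_\Q\|z^jB\|_L^2\le1+C/x^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a random integer with $\P[\chi=m]=\E_\Q|b_m|^2$. The left side equals $\E[a_k/a_{\chi+j}]$, and $\E\chi=k$. Draw the points from $\Q$ and then draw $X$. By \eqref{inX}, $\P[\chi>n]=\P[n\in X]$. By \eqref{CB}, the law of $X$ is proportional to $\prod_{n\in X}r^{2n}/(n+j+1)$. So lowering an element of $X$ by one multiplies the weight of $X$ by at least $r^{-2}$.

If $n<k$ and $n\notin X$, then at least $k-n$ elements of $X$ exceed $n$. Lowering each of them by one is an injective operation. Hence $\P[\chi\le n]\le r^{2(k-n)}$, and so $\P[\chi<k/2]\le e^{-x}$. In the same way, lowering the $h$ largest elements by $i$ gives $\P[d_h\ge i]\le r^{2hi}$. Thus $\E|\lambda|\le C\delta^{-2}$. Since $\E\sum_{n\in X}n=\E\binom\chi2$, we conclude that
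\[
\E(\chi-k)^2=2\E|\lambda|\le C\delta^{-2}.
\]

The first difference of $m\mapsto a_k/a_m$ at $m=k$ is $(1-L)/(k+L)$. Its second difference is $L(L-1)a_k/(a_m(m+L)(m+L+1))$, which is at most $C/k^2$ for $m\ge k/2$. For $j\le m<k/2$, \eqref{ratio} gives $a_k/a_m\le Cx^{3\kappa}$. So for all $m\ge j$,
\[
\frac{a_k}{a_m}\le1+\frac{1-L}{k+L}(m-k)+C\frac{(m-k)^2}{k^2}+Cx^{3\kappa}\mathbf 1_{\{m<k/2\}} .
\]
Put $m=\chi+j$ and take expectations.
\end{proof}

\subsection{Upper bound}
Borchardt's identity \cite{PV} reads $\det S_t\per S_t=\det((1-tz_i\bar z_j)^{-2})$. Together with \eqref{cauchy} and \eqref{CB} it yields
\begin{equation}\label{exact}
\int_*e^{\cE(t)}\det S\,\per S_t=r^{k(k+1)}Z(tr^2),\qquad1\le t<r^{-2}.
\end{equation}
Note also that $\per S_t$ increases with $t$.

\subsubsection*{The case $L\ge1$}
Here $a_n$ is nondecreasing, so \eqref{CB} gives $\det K\ge\det S\prod_{n<k}a_n$. Let $t=1+(L-1)/k$. The ratios $a_n/a_{n-1}$ are nonincreasing, so $a_n\le a_kt^{n-k}$ for all $n$. By \eqref{var}, $A$ is dominated by the corresponding matrix for the GAF $(a_kt^{-k})^{1/2}f_1(\sqrt t\,z)$. Hence
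\[
\per A\le a_k^kt^{k-k^2}(\det S_t)^2\per S_t=a_k^ke^{2\cE(t)}(\det S)^2\per S_t .
\]
Since $2\cE(t)\le\cE(t^2)$, \eqref{exact} and \eqref{Z} give $\beta_k\le\Lambda_kr^{k(k+1)}Z(t^2r^2)\le G_ke^{Ck/x^2}$.

\subsubsection*{The case $L<1$}
We need two pointwise estimates.

\begin{lemma}\label{detL}
$\det K\ge e^{-CU/k}\det S\prod_{n<k}a_n$.
\end{lemma}

\begin{lemma}\label{perL}
$\per A\le a_k^k\,e^{C(U/k+k/x^2)}(\det S)^2\per S$.
\end{lemma}

Let $\Q'$ be the probability measure with density proportional to $\det S\per S$. The lemmas and \eqref{exact} give $\beta_k\le G_ke^{Ck/x^2}\E_{\Q'}e^{CU/k}$. Since $\delta U\le\cE(e^\delta)$, \eqref{exact} and \eqref{Z} show that $\E_{\Q'}e^{\delta U}\le e^{C/\delta}$. By Jensen's inequality,
\[
\E_{\Q'}e^{CU/k}\le(\E_{\Q'}e^{\delta U})^{C/x}\le e^{Ck/x^2}.
\]
So Claim \ref{binom} is proved once we prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{detL}]
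Let $H(m)=\sum_{n<m}\log a_n$. By \eqref{CB}, Jensen's inequality and \eqref{inX},
\[
\log\frac{\det K}{\det S}\ge\sum_m|b_m|^2H(m).
\]
Since $|\log(a_i/a_{i-1})|\le C/i$, we have
\[
H(m)\ge H(k)+(m-k)\log a_k-C(m-k)^2/k\qquad\text{for all }m\ge0.
\]
For $m<k$ this uses $\sum_{i=m+1}^k(i-m)/i\le(k-m)^2/k$. Now apply \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{perL}]
Let $d\nu=(1-L)(1-t)^{L-2}dt$ on $(0,1)$. Taking differences in $n$, one checks that $1/a_n=1+\int(1-t^n)\,d\nu$. Write $h_t(\zeta)=h(\sqrt t\,\zeta)$, and let $P_t$ be convolution on $\T$ with the Poisson kernel of radius $\sqrt t$. If $f=Bg$ with $g\in H^2$, then $|g_t|^2\le P_t|g|^2$. Hence
\[
\|f\|_L^2=\av{|g|^2}+\int\av{|g|^2-|B_tg_t|^2}d\nu\ge\av{|g|^2W},\qquad W=1+\int P_t(1-|B_t|^2)\,d\nu .
\]
The weight $W$ is bounded and at least $1$. Let $O$ be the outer function with $|O|^2=W$ on $\T$. Then $f=Bh/O$ with $\|h\|_{H^2}\le\|f\|_L$. By \eqref{var}, $A\preceq DSD^*$, where $D=\operatorname{diag}(B'(z_j)/O(z_j))$. Since $|B'|$ is the sum of the Poisson kernels of the points $z_j$,
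\[
\per A\le(\det S)^2\per S\,\exp\big(-\av{|B'|\log W}\big).
\]
It remains to show that $\av{|B'|\log(a_kW)}\ge-C(U/k+k/x^2)$.

The measure $a_k(1-t^k)\,d\nu$ has mass $1-a_k$. By the concavity of the logarithm and the symmetry of $P_t$,
\[
\av{|B'|\log(a_kW)}\ge\int I_t\,a_k(1-t^k)\,d\nu,\qquad I_t=\av{y\log\frac{1-|B_t|^2}{1-t^k}},
\]
where
\[
y=P_t|B'|=\sum_j\frac{1-t|z_j|^2}{|1-\sqrt t\,\bar z_j\zeta|^2}.
\]
So it suffices to prove $I_t\ge-C(U/k+k/x^2)$ for each $t=e^{-s}$. By \eqref{mom}, $\av y=k$ and $\av{(y-k)^2}\le2U$. Since $1-t|z_j|^2\le(1-t)+(1-|z_j|^2)$ and $1-|z_j|^2\ge\delta$,
\begin{equation}\label{harn}
-\log|B_t|^2\ge\sum_j\frac{(1-t)(1-|z_j|^2)}{|1-\sqrt t\,\bar z_j\zeta|^2}\ge c\min(s,\delta)\,y .
\end{equation}

Suppose first that $s>\delta/2$. By \eqref{harn}, and by Chebyshev's inequality for the set $\{y<k/2\}$,
\[
I_t\ge\av{y\log(1-e^{-c\delta y})}\ge-\frac C\delta\av{e^{-c\delta y/2}}\ge-\frac C\delta\Big(e^{-cx/4}+\frac U{k^2}\Big),
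\]
which suffices.

Suppose now that $s\le\delta/2$. Then $\sqrt t>r$, and expanding the logarithms gives
\[
u:=-\frac{\log|B_t|^2}s=k+2\Re\sum_{m\ge1}\frac{\sinh(sm/2)}{sm/2}\,\bar\omega_m\zeta^m .
\]
Thus $\av u=k$ and $\av{(u-k)^2}\le2U$. Also $y\le Cu$ by \eqref{harn}. The function $\phi(u)=\log\frac{1-e^{-su}}{1-e^{-sk}}$ satisfies $\phi(k)=0$, $0\le\phi'\le1/u$ and $|\phi''|\le1/u^2$. It follows that
\[
y\phi(u)\ge k\phi'(k)(u-k)-C\,\frac{(u-k)^2+(y-k)^2}k .
\]
Indeed, for $u\ge k/2$ write $y\phi=k\phi+(y-k)\phi$ and use Taylor's formula. For $u<k/2$ use $y\phi(u)\ge-Cu\log(k/u)\ge-Ck$. Averaging over $\T$ gives $I_t\ge-CU/k$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $N=\lceil1/\delta\rceil$. Unless stated otherwise, $N$ exceeds a large constant $N_0$. The variable $\cN=n_L(r)$ counts the zeros in $\overline\D$ of
\[
F(z)=\sum_n\xi_n\sqrt{p_n}\,z^n,\qquad p_n=(1-r^2)^La_nr^{2n}\simeq N^{-L}(n+1)^{L-1}r^{2n}.
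\]
Here $\sum p_n=1$ and $\sum np_n=\mu\simeq N$. From now on $\lambda$ is a small positive number, and
\[
\Phi(\lambda)=\lambda^2\ \ (L>\tfrac12),\qquad\Phi(\lambda)=\lambda^2\log\tfrac1\lambda\ \ (L=\tfrac12),\qquad\Phi(\lambda)=\lambda^{1/(1-L)}\ \ (L<\tfrac12).
\]

\begin{claim}\label{mgf}
There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$,
\[
\log\E e^{\lambda(\cN-\mu)}\le C_2N\Phi(\lambda).
\]
If moreover $N\Phi(\lambda)\ge1$, then $\log\E e^{\lambda(\cN-\mu)}\ge c_2N\Phi(\lambda)$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{B}, assuming Claim \ref{mgf}]
First let $\delta t\le\tau_0$, a small constant. The function $\Phi(\lambda)/\lambda$ increases from $0$, and $N\Phi(\lambda)\simeq\lambda t$ implies $N\Phi(\lambda)\simeq I(r,t)$. Chebyshev's inequality with $\lambda t=2C_2N\Phi(\lambda)$ gives $\P[\cN\ge\mu+t]\le e^{-cI(r,t)}$.

In the other direction, take the least $\lambda$ for which $c_2N\Phi(\lambda)\ge\lambda t+1$ and $N\Phi(\lambda)\ge1$. Then $2\lambda\le\lambda_0$ and $N\Phi(\lambda)\le C(1+I(r,t))$. Put $Y=e^{\lambda(\cN-\mu)}$. By the Paley--Zygmund inequality,
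\[
\P[\cN\ge\mu+t]\ge\P[Y\ge\tfrac12\E Y]\ge\frac{(\E Y)^2}{4\E Y^2}\ge\tfrac14e^{-C_2N\Phi(2\lambda)}\ge e^{-C(1+I(r,t))}.
\]

For $\delta t\ge\tau_1$, a large constant, Theorem \ref{A} gives $-\log\P[\cN\ge\mu+t]\simeq\delta t^2$ for all $r\in[\frac12,1)$. The range $\tau_0\le\delta t\le\tau_1$ follows by monotonicity in $t$. Finally, let $N\le N_0$ and $\delta t\le\tau_1$. Then the probability is at least $c$ by monotonicity, and it is at most $\mu/(\mu+t)\le e^{-cI(r,t)}$ by Markov's inequality.
\end{proof}

\subsection{Lower bound}
Put $\theta_n=\min(\frac12,\frac14\lambda\mu p_n)$ for $n\le\mu/2$, and $\theta_n=0$ otherwise. Let $\Q$ be the law under which the $\xi_n$ are independent with variances $1-\theta_n$. By the Edelman--Kostlan formula \cite[Section 2.4]{HKPV},
\[
\E_\Q\cN-\mu=\frac{\sum(\mu-n)p_n\theta_n}{\sum p_n(1-\theta_n)}\ge\frac\mu2\sum p_n\theta_n .
\]
The relative entropy of $\Q$ with respect to $\P$ is
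\[
\sum(-\theta_n-\log(1-\theta_n))\le\sum\theta_n^2\le\tfrac14\lambda\mu\sum p_n\theta_n.
\]
By Jensen's inequality,
\[
\log\E e^{\lambda(\cN-\mu)}\ge\frac{\lambda\mu}4\sum p_n\theta_n\ge c\sum_{n\le\mu/2}\min(e_n,e_n^2),\qquad e_n=\lambda\Big(\frac{n+1}N\Big)^{L-1}.
\]
If $L>\frac12$, the terms with $n\ge\mu/4$ contribute at least $cN\lambda^2$. If $L<\frac12$, each term with $n+1\le N\Phi(\lambda)$ is at least $1$. If $L=\frac12$, the terms with $n+1\ge N\lambda^2$ contribute at least $cN\lambda^2\min(\log N,\log\frac1\lambda)$, and $N\Phi(\lambda)\ge1$ forces $\lambda\ge1/N$. This proves the lower bound in Claim \ref{mgf}.

\subsection{Upper bound}
Realize $F$ as $\sum W_n(p_n)z^n$, where the $W_n$ are independent complex Brownian motions with $\E|W_n(t)|^2=t$. For a large constant $y_0\ge1$ and $y\ge y_0$, put
\[
u_y(z)=\sum_nW_n\big((p_n-y/N)_+\big)z^n,\qquad w=u_{y_0},\qquad M=\E[\cN\mid w].
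\]
If $L\ge1$, then $p_n\le C/N$, and we choose $y_0$ so that $w=0$. If $L<1$, then $p_n$ decreases, so $w$ is a polynomial of degree less than $N$. In this case $y_0$ is fixed in the proof of Lemma \ref{low}. The series $F-w$ is independent of $w$, and its coefficients have variances $q_n=\min(p_n,y_0/N)$. These satisfy
\begin{equation}\label{q}
q_n\le CN^{-1}e^{-n/N}\quad(n\ge0),\qquad q_n\ge cN^{-1}\quad(N\le n\le2N).
\end{equation}
Put $\cD=N^{-1}\sum n^2|\hat w(n)|^2$.

\begin{lemma}\label{high}
For small $\lambda$, $\ \log\E[e^{\lambda(\cN-M)}\mid w]\le C\lambda^2(N+\cD)$.
\end{lemma}

\begin{lemma}\label{low}
For $L<1$ and small $\lambda$, $\ \log\E e^{\lambda(M-\mu)}\le CN\Phi(\lambda)$.
\end{lemma}

The variable $\cD$ is a sum of at most $N$ independent exponential variables with bounded means. Hence $\log\E e^{C\lambda^2\cD}=O(N\lambda^2)$ for small $\lambda$. Since $\lambda^2\le\Phi(\lambda)$, the two lemmas and the Cauchy--Schwarz inequality give the upper bound in Claim \ref{mgf}.

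The proof of Lemma \ref{high} uses the following form of the Brascamp--Lieb inequality.

\begin{lemma}[{\cite[Theorem 1(i)]{CDP}}]\label{BL}
Let $X_1,\dots,X_N$ be centered, jointly Gaussian vectors, and let $T=(T_{ij})$ be their joint covariance matrix in block form. If $T\preceq p\operatorname{diag}(T_{11},\dots,T_{NN})$, then
\[
\E\prod_j h_j(X_j)\le\prod_j\big(\E h_j(X_j)^p\big)^{1/p}
\]
for all nonnegative measurable functions $h_j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{high}]
All expectations in this proof are conditional on $w$.

\smallskip
\emph{Step 1: decoupling.} For $\zeta\in\T$ let $\varphi(s)=F(\zeta e^{s/N})$. Fix distinct complex nodes $0,s_1,s_2$ in $\{|s|\le\frac14\}$, and consider the vector of divided differences
\[
X_\zeta=(X^0,X^1,X^2)=\big(\varphi(0),\ \varphi[0,s_1],\ \varphi[0,s_1,s_2]\big).
\]
It is Gaussian with covariance $\Sigma=\sum q_nv_nv_n^*$. Here $v_n=v(n/N)$, and $v(a)$ is the corresponding vector for the function $s\mapsto e^{as}$. By \eqref{q}, $q_n|v_n|^2\le CN^{-1}e^{-n/(4N)}$, so $\Sigma\preceq CI$.

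The three components of $v$ are linearly independent functions on $[1,2]$, also when nodes coincide, and they depend continuously on the nodes. By compactness, $\int_1^2vv^*\,da\succeq cI$ uniformly in the nodes. Passing to Riemann sums and using \eqref{q}, we get $\Sigma\succeq cI$. In particular, the density of $X^0$ given $(X^1,X^2)$ is at most $C$.

For $n<N$ the last two components of $v_n$ are $O(n/N)$. So, by Parseval's identity,
\begin{equation}\label{Gam}
\Gamma_\zeta:=\E(1+|X^1|^2+|X^2|^2)\quad\text{satisfies}\quad N\av{\Gamma_\zeta}\le C(N+\cD).
\end{equation}

Let $\zeta_j=\zeta e^{2\pi ij/N}$ and $c_j\in\mathbb C^3$ for $0\le j<N$. Grouping the indices $n$ by their residues modulo $N$,
\[
\operatorname{Var}\sum_jc_j^*X_{\zeta_j}\le\sum_{n\geq0}q_n|v_n|^2\Big|\sum_je^{-2\pi ijn/N}c_j\Big|^2\le C\sum_j|c_j|^2 .
\]
Hence Lemma \ref{BL} applies to the centered vectors $X_{\zeta_j}-\E X_{\zeta_j}$, with a constant $p$. For a real function $H$ on $\mathbb C^3$ we have $N\av{H(X_\zeta)}=\langle\sum_jH(X_{\zeta_j})\rangle$. Apply H\"older's inequality to the mean over $\zeta$, then Lemma \ref{BL}, and then $\log a\le a-1$. This gives
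\begin{equation}\label{dec}
\log\E\exp\big(N\av{H(X_\zeta)-\E H(X_\zeta)}\big)\le\frac Np\av{\E\big(e^{pH}-1-pH\big)(X_\zeta)}.
\end{equation}

\smallskip
\emph{Step 2: Jensen's formula.} Let $\varepsilon_l=2^{-l-3}$. Choose $d\ge1$ so that $\varepsilon=\varepsilon_d$ lies in $[C_3\lambda,2C_3\lambda)$, where $C_3$ is a large constant fixed in Step 4. Put
\[
\widetilde\cN=\frac N\varepsilon\av{\log\Big|\frac{\varphi(\varepsilon)}{\varphi(0)}\Big|}.
\]
By Jensen's formula, $\widetilde\cN-\cN$ is nonnegative and is at most the number of zeros in $\{1<|z|\le e^{\varepsilon/N}\}$. In this annulus the covariance of $(F(z),zF'(z)/N)$ lies between $cI$ and $CI$, again by \eqref{q}. The Kac--Rice formula therefore bounds the intensity of the zeros there by $C(N^2+|w'(z)|^2)$. Integrating, we get
\begin{equation}\label{bias}
\E\widetilde\cN\le M+C\varepsilon(N+\cD).
\end{equation}

\smallskip
\emph{Step 3: polygonal winding numbers.} Let $\Arg$ be the principal argument, and put
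\[
T_l=\frac N{\varepsilon_l}\av{H^{(l)}},\qquad H^{(l)}=\Arg\frac{\varphi(i\varepsilon_l)}{\varphi(0)}.
\]
Set $Y_0=T_0$, $\ Y_l=T_l-T_{l-1}$ for $1\le l\le d$, and $Y_{d+1}=\widetilde\cN-T_d$. Then $\widetilde\cN=\sum_{l=0}^{d+1}Y_l$. From here on $\varepsilon_{d+1}$ stands for $\varepsilon$. Since $\av\cdot$ is rotation invariant, $Y_l=N\varepsilon_l^{-1}\av{H_l}$, where $H_0=H^{(0)}$,
\begin{align*}
H_l&=\frac12\Big(\Arg\frac{\varphi(i\varepsilon_l)}{\varphi(0)}+\Arg\frac{\varphi(2i\varepsilon_l)}{\varphi(i\varepsilon_l)}-\Arg\frac{\varphi(2i\varepsilon_l)}{\varphi(0)}\Big),\qquad1\le l\le d,\\
H_{d+1}&=\log\Big|\frac{\varphi(\varepsilon)}{\varphi(0)}\Big|-\Arg\frac{\varphi(i\varepsilon)}{\varphi(0)}.
\end{align*}
Each $H_l$ is a function of $X_\zeta$ for a suitable choice of nodes. We claim that
\begin{equation}\label{H}
\E\,H_l^2e^{(H_l)_+}\le C\varepsilon_l^3\Gamma_\zeta\quad(0\le l\le d),\qquad\E\,H_{d+1}^2e^{(H_{d+1})_+}\le C\varepsilon^2\Gamma_\zeta .
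\end{equation}

The case $l=0$ is trivial. For $1\le l\le d$ use the nodes $0,i\varepsilon_l,2i\varepsilon_l$. Almost surely, $|H_l|=\pi$ if the origin lies in the triangle with vertices $\varphi(0),\varphi(i\varepsilon_l),\varphi(2i\varepsilon_l)$, and $H_l=0$ otherwise. This triangle is the translate by $X^0$ of a triangle determined by $(X^1,X^2)$, whose area is at most $\varepsilon_l^3|X^1||X^2|$. The bound on the conditional density of $X^0$ gives \eqref{H}.

For $l=d+1$ use the nodes $0,\varepsilon,i\varepsilon$, so that
\[
\varphi(\varepsilon)=X^0+\varepsilon X^1,\qquad\varphi(i\varepsilon)=X^0+i\varepsilon X^1-(1+i)\varepsilon^2X^2 .
\]
Condition on $(X^1,X^2)$ and put $\rho=\varepsilon(|X^1|+|X^2|)$. If $|X^0|>2\rho$, the terms of $H_{d+1}$ that are linear in $X^1/X^0$ cancel, and $|H_{d+1}|\le C(\rho^2|X^0|^{-2}+\varepsilon)$. This region contributes at most $C(\rho^2+\varepsilon^2)$. After the substitution $X^0=\rho z$, the region $|X^0|\le2\rho$ contributes at most
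\[
C\rho^2\sup_{|b|\le1}\int_{|z|\le2}\big(\pi+\big|\log|1+b/z|\big|\big)^2\big(1+|z|^{-1}\big)\,d^2z\le C\rho^2 .
\]
Since $\E\rho^2\le2\varepsilon^2\Gamma_\zeta$, this proves \eqref{H}.

\smallskip
\emph{Step 4: summing over the scales.} Choose weights $\alpha_0,\dots,\alpha_{d+1}$ with sum $1$ and
\[
\alpha_l\ge c\big(\sqrt{\varepsilon_l}+\sqrt{\varepsilon/\varepsilon_l}\big).
\]
Then $\alpha_l\varepsilon_l\ge c\varepsilon$, so $\vartheta_l=p\lambda/(\alpha_l\varepsilon_l)\le1$ if $C_3$ is large. For $0\le\vartheta\le1$ we have $e^{\vartheta H}-1-\vartheta H\le\vartheta^2H^2e^{H_+}$. Apply H\"older's inequality, then \eqref{dec} with $H=\vartheta_lH_l/p$, and then \eqref{H} and \eqref{Gam}:
\begin{align*}
\log\E e^{\lambda(\widetilde\cN-\E\widetilde\cN)}&\le\sum_l\alpha_l\log\E e^{\lambda(Y_l-\E Y_l)/\alpha_l}\\
&\le C\lambda^2(N+\cD)\Big(\sum_{l\le d}\frac{\varepsilon_l}{\alpha_l}+\frac1{\alpha_{d+1}}\Big)\le C\lambda^2(N+\cD).
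\end{align*}
The lemma follows from this bound, $\cN\le\widetilde\cN$ and \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
We let $y$ decrease to $y_0$, and write $M_y$ for the conditional expectation of $\cN$ given $(u_{y'})_{y'\ge y}$. Put $\gamma=L/(1-L)$. The polynomial $u=u_y$ involves only the indices $n<k_y$, where $k_y=\#\{n:p_n>y/N\}$. We have
\[
k_y\le CNy^{-1-\gamma},\qquad\sum_{n<k_y}p_n\le Cy^{-\gamma}.
\]
Fix $y_0$ so that the last bound is at most $\frac12$. Set
\[
\sigma^2=\sum_n\min(p_n,y/N),\qquad m=\sigma^{-2}\sum_nn\min(p_n,y/N).
\]
Then $\frac12\le\sigma^2\le1$ and $m\le\mu/\sigma^2\le\mu+CNy^{-\gamma}$.

\smallskip
\emph{Step 1: a formula for $M_y$.} Almost surely $\cN=\av{\Re(zF'/F)}$. Let $h=F-u$. For $z\in\T$, the variable $zh'(z)-mh(z)$ is centered and independent of $h(z)$. Also $\E(a+h(z))^{-1}=(1-e^{-|a|^2/\sigma^2})/a$ for $a\in\mathbb C\setminus\{0\}$. Hence
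\begin{equation}\label{My}
M_y=m(1-D_y)+\av{(1-e^{-|u|^2/\sigma^2})\Re\frac{zu'}u},\qquad D_y=\av{1-e^{-|u|^2/\sigma^2}}.
\end{equation}
In particular $M_{y_0}=M$. By the same computation, the last mean in the formula for $M_y$ is the expected number of zeros of $u+\sigma\xi$ in $\D$, where $\xi$ is a standard complex Gaussian constant. It is therefore at most $k_y$, and so
\begin{equation}\label{self}
0\le mD_y\le\mu-M_y+C_4Ny^{-\gamma}.
\end{equation}

\smallskip
\emph{Step 2: the quadratic variation.} The right side of \eqref{My} is a smooth function of the coefficients of $u$, and it is continuous and piecewise smooth in $y$. Its second term is $\frac1{2\pi}$ times the integral of the smooth form $(1-e^{-|a|^2/\sigma^2})\,d\arg a$ along the curve $u(\T)$. The exterior derivative of this form is $2\sigma^{-2}e^{-|a|^2/\sigma^2}$ times the area form. So the derivative of \eqref{My} in the direction of a polynomial $g$ is
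\[
2\sigma^{-2}\Re\av{\Psi\bar g},\qquad\Psi=e^{-|u|^2/\sigma^2}(zu'-mu).
\]
The coefficients of $u_y$ with $n<k_y$ move as independent Brownian motions with variance $1/N$ per unit of $y$. By It\^o's formula, the quadratic variation of the martingale $M_y$ grows at the rate
\[
\frac2{\sigma^4N}\sum_{n<k_y}|\hat\Psi(n)|^2\le\frac CN\big(\av{|u'|^2}+m^2D_y\big)\le2C_5\Big(\frac{\av{|u'|^2}}N+C_4Ny^{-\gamma}-(M_y-\mu)\Big).
\]
Here we used Parseval's identity, $ae^{-2a}\le1-e^{-a}$, $m\le CN$ and \eqref{self}.

\smallskip
\emph{Step 3: an exponential supermartingale.} Define $\lambda_y\le\lambda$ by $1/\lambda_y=1/\lambda+C_5(y-y_0)$. As $y$ decreases, $\lambda_y$ grows at the rate $C_5\lambda_y^2$. Run time from $y_1=1/\lambda$ down to $y_0$. The variable
\[
\exp\Big(\int\lambda_y\,dM_y-\frac12\int\lambda_y^2\,d[M]_y\Big)
\]
has expectation at most $1$. Integrate the first integral by parts and apply Step 2 to the second. The terms containing $\int\lambda_y^2(M_y-\mu)\,dy$ cancel, so the exponent is at least
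\[
\lambda(M-\mu)-\lambda_{y_1}(M_{y_1}-\mu)-C_4C_5N\lambda^2\int_{y_0}^{y_1}y^{-\gamma}dy-C_5\lambda^2\Theta,
\]
where
\[
\Theta=\frac1N\int_{y_0}^\infty\av{|u_y'|^2}dy\le\sum_{n<N}n^2\int_0^{p_n}|W_n(t)|^2dt .
\]
By \eqref{self}, $\lambda_{y_1}(M_{y_1}-\mu)\le C_4N\lambda^{1+\gamma}$. Since $\gamma>1$ exactly when $L>\frac12$, and $\gamma=1$ when $L=\frac12$,
\[
\lambda^{1+\gamma}+\lambda^2\int_{y_0}^{1/\lambda}y^{-\gamma}dy\le C\Phi(\lambda).
\]
We conclude that $\E\exp(\lambda(M-\mu)-C_5\lambda^2\Theta)\le e^{CN\Phi(\lambda)}$.

Finally, $np_n\le C$ for $n<N$. By independence and Jensen's inequality,
\[
\E e^{C_5\lambda^2\Theta}\le\prod_{n<N}(1-C_5\lambda^2n^2p_n^2)^{-1}\le e^{CN\lambda^2}.
\]
The Cauchy--Schwarz inequality now gives $\E e^{\lambda(M-\mu)/2}\le e^{CN\Phi(\lambda)}$. Replacing $\lambda$ by $2\lambda$ proves the lemma, and with it Claim \ref{mgf} and Theorem \ref{B}.
\end{proof}

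\end{document}
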